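\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bT}{{\bf T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\curv}{curv}

\begin{document}

\title[The Gauss-Bonnet-Chern formula on polyballs]{The Gauss-Bonnet-Chern formula on arbitrary noncommutative polyballs}
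\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A13; Secondary: 46L52, 47A15}
\keywords{Noncommutative polyball; Euler characteristic; Curvature invariant; Fock space; Invariant subspaces}

\begin{abstract}
We show that the Euler characteristic $\chi$ exists on the regular polyball for every $(n_1,\ldots,n_k)\in\NN^k$, and that only the associated completely positive maps need to commute. We express $\chi$ as an integral of truncated curvatures. It follows that the curvature equals $\chi$ for every invariant subspace of $F^2(H_{n_1})\otimes\cdots\otimes F^2(H_{n_k})\otimes\cE$ generated by polynomials that are homogeneous in the factors with $n_i\geq2$ and arbitrary in the others. We also give a necessary and sufficient condition for equality, which is purely algebraic for subspaces generated by polynomials. A smaller Euler characteristic $\chi_*$, the infimum over all truncations by degree, is shown to equal the curvature for subspaces generated by weighted homogeneous polynomials. Finally, we find all the pairs $(\curv,\chi)$ arising from scalar polynomials. These results answer three questions of Popescu.
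\end{abstract}

\maketitle

\section*{Introduction}

The curvature invariant and the Euler characteristic of a commuting row contraction with finite rank defect go back to Arveson \cite{Arv}. The first is an asymptotic trace and the second is an asymptotic rank. Arveson's version of the Gauss-Bonnet-Chern theorem says that they agree on the quotients of the symmetric Fock space by graded submodules. Fang proved the equality for submodules generated by arbitrary polynomials \cite{F1}, and treated the polydisc in \cite{F2}. More recently, Wang, Zhang, and Zhu \cite{WZZ} showed that, on the symmetric Fock space, equality holds exactly for the locally algebraic submodules.

For noncommuting row contractions, the two invariants are due to Popescu \cite{P1} and Kribs \cite{Kr}. Popescu proved the graded theorem on the full Fock space. Kribs gave examples where the invariants differ and asked whether they always vanish together. Popescu later extended the curvature to regular polyballs \cite{P2}, and did the same for the Euler characteristic in \cite{P3}, which is our starting point. Assuming that all $n_i\geq2$, he proved that $\chi$ exists, and that it equals the curvature on the orthocomplement of an invariant subspace generated by multi-homogeneous polynomials. He left three questions open. Does $\chi$ exist when some $n_i=1$? Must operators from different rows commute? Does the equality hold for subspaces generated by arbitrary polynomials? We answer these questions, extend the theorem to all polyballs, and determine exactly when its conclusion holds.

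We first fix the notation. Throughout, $\bn=(n_1,\ldots,n_k)\in\NN^k$ is arbitrary and $\cI:=\{i:n_i\geq2\}$. Let $\bT=(T_1,\ldots,T_k)$, where $T_i=(T_{i,1},\ldots,T_{i,n_i})\in B(\cH)^{n_i}$, and let $\Phi_i(Y):=\sum_aT_{i,a}YT_{i,a}^*$. We write $\bT\in{\bf W_n}(\cH)$ if $\Phi_1,\ldots,\Phi_k$ commute and
\begin{equation}\label{pos}
(id-\Phi_1)^{p_1}\circ\cdots\circ(id-\Phi_k)^{p_k}(I)\geq0,\qquad p_i\in\{0,1\}.
\end{equation}
The \emph{regular polyball} ${\bf B_n}(\cH)$ consists of those $\bT\in{\bf W_n}(\cH)$ for which $T_{i,a}$ commutes with $T_{j,b}$ whenever $i\neq j$. The larger class also allows, for instance, commutation up to unimodular constants. We always assume that the defect $\Delta:=(id-\Phi_1)\circ\cdots\circ(id-\Phi_k)(I)$ has finite rank $r$.

For $d\in\ZZ^k$, put $\bn^d:=n_1^{d_1}\cdots n_k^{d_k}$. For $s\in\ZZ_+^k$ and a finite set $F\subset\ZZ_+^k$, put $\Phi^s:=\Phi_1^{s_1}\circ\cdots\circ\Phi_k^{s_k}$ and
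$$
D_s:=\Phi^s(\Delta),\qquad D_F:=\sum_{s\in F}D_s,\qquad \rho(F):=\rank D_F,\qquad w(F):=\sum_{s\in F}\bn^s .
$$
Let $[q]:=\{s\in\ZZ_+^k:s\leq q\}$. Limits in $q$ are taken over the directed set $\ZZ_+^k$. We consider the invariants
$$
\curv(\bT):=\lim_q\frac{\tr D_q}{\bn^q},\qquad
\chi(\bT):=\lim_q\frac{\rho([q])}{w([q])},\qquad
\chi_*(\bT):=\inf_{F\neq\emptyset}\frac{\rho(F)}{w(F)} .
$$
On ${\bf B_n}(\cH)$, the first two are those of \cite{P2} and \cite{P3}. The third appears to be new.

Let $\FF_n^+$ be the free semigroup with generators $g_1,\ldots,g_n$ and identity $g_0$. The space $\cF:=F^2(H_{n_1})\otimes\cdots\otimes F^2(H_{n_k})$ has an orthonormal basis $\{e_\alpha\}$ indexed by $\alpha\in\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$. The degree of $e_\alpha$ is $|\alpha|:=(|\alpha_1|,\ldots,|\alpha_k|)$, and we write $T_\alpha:=T_{1,\alpha_1}\cdots T_{k,\alpha_k}$. Let $\cE$ be a finite dimensional Hilbert space. A closed subspace $\cM\subseteq\cF\otimes\cE$ is \emph{invariant} if it is invariant under the left creation operators ${\bf S}_{i,a}\otimes I$. The invariants of the compression of ${\bf S}\otimes I$ to $\cM^\perp$ are denoted by $\curv(\cM^\perp)$, $\chi(\cM^\perp)$, and $\chi_*(\cM^\perp)$.

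Given a subgroup $\Gamma$ of $\ZZ^k$, a polynomial in $\cF\otimes\cE$ is \emph{$\Gamma$-homogeneous} if the degrees occurring in it lie in one coset of $\Gamma$. The two relevant subgroups are
$$
\Lambda:=\{d:\ d_i=0\text{ for all }i\in\cI\}\ \subseteq\ \Lambda_*:=\{d:\ \bn^d=1\}.
$$
Thus a $\Lambda$-homogeneous polynomial is homogeneous in each factor with $n_i\geq2$ and is unrestricted in the other factors. If $n_1=\cdots=n_k\geq2$, then $\Lambda_*$-homogeneous means homogeneous with respect to total degree.

In Section 1, we prove that $\chi(\bT)$ exists for every $\bn$ and every $\bT\in{\bf W_n}(\cH)$, and that it can fail to exist if no commutation is assumed. We also give asymptotic formulas for $\chi_*$.

In Section 2, we consider invariant subspaces of $\cF$ generated by polynomials. As soon as one $n_i\geq2$, the pairs $(\curv(\cM^\perp),\chi(\cM^\perp))$ fill exactly the set
$$
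\{(a,b):0\leq a\leq b<1\}\cup\{(1,1)\}.
$$
So the answer to Popescu's third question is negative, and so is the answer to the question of Kribs. The first of these facts can already be seen from examples of the kind studied in \cite[Section 5]{Kr}.

In Section 3, we obtain the main results. To each set $C\subseteq\ZZ^k$ containing $0$ we attach a \emph{truncated curvature} $\kappa(C)$, which decreases as $C$ grows, and we prove that
\begin{align*}
\chi(\bT)&=\int_{(0,1)^k}\kappa\big(\{d:\ t_in_i^{d_i}\leq1\text{ for all }i\}\big)\,dt,\\
\chi_*(\bT)&=\int_0^1\kappa\big(\{d:\ t\,\bn^d\leq1\}\big)\,dt .
\end{align*}
For a subspace generated by arbitrary polynomials, $\kappa(\ZZ^k)$ is the curvature, so these are Gauss-Bonnet-Chern formulas with a nonnegative remainder. We deduce that
\begin{align*}
\curv(\cM^\perp)&=\chi(\cM^\perp)&&\text{if $\cM$ is generated by $\Lambda$-homogeneous polynomials,}\\
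\curv(\cM^\perp)&=\chi_*(\cM^\perp)&&\text{if $\cM$ is generated by $\Lambda_*$-homogeneous polynomials.}
\end{align*}
The first statement is Popescu's theorem when all $n_i\geq2$ and $\cE=\CC$. When all $n_i=1$, it is the case of the polydisc, which goes back to Fang. The second statement covers subspaces for which $\curv<\chi$.

Both statements have converses, valid for all finite rank elements of the polyball, pure or not (Theorems \ref{conv} and \ref{conv*}). In particular, $\curv(\cM^\perp)=\chi(\cM^\perp)$ if and only if replacing $\cM$ by the closed span of its $\Lambda$-homogeneous polynomials leaves the curvature unchanged. If $\cM$ is generated by polynomials, this happens if and only if its $\Lambda$-homogeneous polynomials have the same asymptotic density as all of its polynomials.

Some of our methods are borrowed. The tiling in Theorem \ref{exist} is a weighted form of the usual subadditivity argument. The proof of Theorem \ref{star} imitates the formula for the entropy of a $\ZZ^k$-action in terms of a lexicographic past. Lemma \ref{avg} follows the idea of Elek's comparison of ranks with von Neumann dimensions over amenable groups \cite{El}. Theorem numbers in \cite{P3} refer to the arXiv version.

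\section{Euler characteristic on arbitrary polyballs}

In this section we prove that $\chi$ exists and we establish asymptotic formulas for $\chi_*$. Fix $\bT\in{\bf W_n}(\cH)$. The letters $B,F,G$ denote finite subsets of $\ZZ_+^k$.

Put $M_F:=\ran D_F$ and $M_s:=\ran D_s$. The range of a sum of positive finite rank operators is the sum of their ranges. Hence $M_F$ is the span of the spaces $T_\alpha\Delta\cH$ with $|\alpha|\in F$. Since the maps $\Phi_i$ commute, we have $D_{F+u}=\Phi^u(D_F)$ for $u\in\ZZ_+^k$, and so
\begin{equation}\label{shift}
M_{F+u}=\sum_{|\alpha|=u}T_\alpha M_F .
\end{equation}
Consequently,
\begin{equation}\label{sub}
\rho(F\cup G)\leq\rho(F)+\rho(G),\qquad\rho(F+u)\leq\bn^u\rho(F),\qquad\rho(F)\leq r\,w(F).
\end{equation}

Next, let $Y_i:=(id-\Phi_{i+1})\circ\cdots\circ(id-\Phi_k)(I)\geq0$, so that $Y_0=\Delta$ and $Y_k=I$. Then $\sum_{a=0}^m\Phi_i^a(Y_{i-1})=Y_i-\Phi_i^{m+1}(Y_i)\leq Y_i$. Using this for $i=1,\ldots,k$ in turn, we get $D_F\leq I$. The operators $T_{i,a}$ are contractions, so the net $\bn^{-s}\tr D_s$ is decreasing. Therefore the curvature exists and is the infimum of this net, and
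\begin{equation}\label{basic}
\rho(F)\geq\tr D_F\geq\curv(\bT)\,w(F).
\end{equation}

\begin{theorem}\label{exist}
For every $\bn\in\NN^k$, the Euler characteristic of $\bT$ exists and
$$
\chi(\bT)=\inf_{q\in\ZZ_+^k}\frac{\rho([q])}{w([q])}.
$$
It also equals each of the $k!$ iterated limits of $\rho([q])/w([q])$. Moreover,
$$0\leq\curv(\bT)\leq\chi_*(\bT)\leq\chi(\bT)\leq r.$$
\end{theorem}

\begin{proof}
Put $g(q):=\rho([q])/w([q])$ and let $p\leq q$. Let $b_i$ be the remainder of $q_i+1$ modulo $p_i+1$. Then $b_i\leq p_i$, and $b_i=0$ if $p_i=q_i$. The set $\{s:b\leq s\leq q\}$ is a disjoint union of translates $[p]+u$, and \eqref{sub} gives $\rho([p]+u)\leq g(p)\,w([p]+u)$. Every other point $s\in[q]$ has $s_i<b_i$ for some $i$. Using \eqref{sub} again, we obtain
$$
g(q)\leq g(p)+r\sum_{i:\,p_i<q_i}\frac{1+n_i+\cdots+n_i^{p_i}}{1+n_i+\cdots+n_i^{q_i}} .
$$
The denominators tend to infinity even when $n_i=1$. Let the coordinates of $q$ in a set $J\subseteq\{1,\ldots,k\}$ tend to infinity, the others being fixed. Then $\limsup g(q)\leq g(p)$ for every $p$ with the same fixed coordinates. So the joint limit over $J$ exists and equals the corresponding infimum. Since this holds for every $J$, all the iterated limits exist and equal the full limit. The final inequalities follow from \eqref{sub} and \eqref{basic}.
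\end{proof}

The existence proof uses only \eqref{sub}. It therefore applies with any finite dimensional subspace in place of $\Delta\cH$, which is the setting of \cite[Theorem 1.1]{P3}. However, some commutation is necessary.

\begin{example}
Let $\bn=(2,2)$, let $\cH=F^2(H_2)$, and let $T_2$ be the pair of left creation operators. Let $Z:=\{g_1^m:m\geq1\}$, and let $\Omega$ be the set of words of positive even length that are not in $Z$. Choose a bijection $\iota:(\FF_2^+\setminus\{g_0\})\times\Omega\to Z$, and extend it by $\iota(g_0,\beta):=\beta$. Define $T_{1,a}e_{\iota(\alpha,\beta)}:=e_{\iota(g_a\alpha,\beta)}$, and let $T_{1,a}$ vanish on the other basis vectors.

Then $T_1$ is a row contraction and $T_{1,a}1=0$. Hence \eqref{pos} holds and $\Delta$ is the projection onto $\CC1$. The vectors $T_{1,\alpha}e_\beta$ with $\beta\in\Omega$ are orthonormal. So the span of the spaces $T_{1,\alpha}T_{2,\beta}\Delta\cH$ with $|\alpha|\leq q_1$ and $|\beta|\leq q_2$ has dimension
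$$
(2^{q_1+1}-1)\,\#\{\beta\in\Omega:|\beta|\leq q_2\}+O(q_22^{q_1}+2^{q_2}).
$$
After division by $w([q])$, this tends to $2/3$ along even $q_2$ and to $1/3$ along odd $q_2$. Thus the limit defining the Euler characteristic in \cite{P3} does not exist.
\end{example}

We now turn to $\chi_*$. For $\sigma\geq1$, put $F_{q,\sigma}:=\{s\in[q]:\bn^s\leq\sigma\}$.

\begin{theorem}\label{star}
We have
\begin{equation}\label{starint}
\chi_*(\bT)=\lim_q\frac1{\#[q]}\int_1^\infty\rho(F_{q,\sigma})\,\frac{d\sigma}{\sigma^2}.
\end{equation}
Moreover, $\rho(F_m)/w(F_m)\to\chi_*(\bT)$ for every sequence of nonempty finite sets such that
\begin{equation}\label{folner}
w(\{s\in F_m:s+d\notin F_m\})=o(w(F_m))\qquad\text{whenever }\bn^d\leq1 .
\end{equation}
\end{theorem}

\begin{proof}
Order $\ZZ^k$ by the value of $\bn^d$, breaking ties lexicographically. This total order $\prec$ is invariant under translations. Put
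$$\delta(s,B):=\rho(B\cup\{s\})-\rho(B)=\dim M_s/(M_s\cap M_B).$$
This number is at most $r\,\bn^s$ and decreases as $B$ grows. By \eqref{shift}, we also have $\delta(s+u,B+u)\leq\bn^u\delta(s,B)$ for $u\in\ZZ_+^k$.

Let $h$ be the infimum of $\bn^{-s}\delta(s,B)$ over all $s$ and $B$ such that every element of $B$ precedes $s$. Writing $F_{\prec s}:=\{v\in F:v\prec s\}$, we have
\begin{equation}\label{chain}
\rho(F)=\sum_{s\in F}\delta(s,F_{\prec s})\geq h\,w(F).
\end{equation}
Hence $\chi_*(\bT)\geq h$.

Given $\epsilon>0$, choose an admissible pair with $\bn^{-s_0}\delta(s_0,B_0)<h+\epsilon$. Call $s\in F$ \emph{good} if $s+d\in F$ for every $d$ in the finite set $(B_0-s_0)\cup\{-s_0\}$. All these $d$ satisfy $\bn^d\leq1$. For good $s$, we have $s\geq s_0$ and $B_0+s-s_0\subseteq F_{\prec s}$, so $\delta(s,F_{\prec s})\leq(h+\epsilon)\bn^s$. Consequently, \eqref{folner} implies $\rho(F_m)/w(F_m)\to h$.

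Each $F_{q,\sigma}$ is an initial segment of $[q]$ for $\prec$. Thus \eqref{chain} gives
$$
\int_1^\infty\rho(F_{q,\sigma})\frac{d\sigma}{\sigma^2}=\sum_{s\in[q]}\bn^{-s}\delta(s,[q]_{\prec s}),
\qquad\text{while}\qquad
\int_1^\infty w(F_{q,\sigma})\frac{d\sigma}{\sigma^2}=\#[q].
$$
The proportion of good points in $[q]$ tends to $1$, so the limit in \eqref{starint} equals $h$. Since $\rho\geq\chi_*(\bT)w$, this limit is at least $\chi_*(\bT)$. Therefore $h=\chi_*(\bT)$.
\end{proof}

\begin{corollary}\label{simplex}
If all $n_i\geq2$, the sets $F_\sigma:=\{s\in\ZZ_+^k:\bn^s\leq\sigma\}$ satisfy \eqref{folner} as $\sigma\to\infty$. In particular, if $n_1=\cdots=n_k\geq2$, then $\chi_*$ is the Euler characteristic of the filtration by total degree.
\end{corollary}

\begin{proof}
Summing a geometric series in one coordinate shows that $w(F_\sigma)$ is comparable to $\sigma(\log\sigma)^{k-1}$. If $\bn^d\leq1$, $s\in F_\sigma$, and $s+d\notin F_\sigma$, then $s_i<|d_i|$ for some $i$. These points have total weight $O(\sigma(\log\sigma)^{k-2})$ if $k\geq2$, and $O(1)$ if $k=1$.
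\end{proof}

\section{Invariant subspaces generated by polynomials}

In this section we compute some examples and determine the joint range of the curvature and the Euler characteristic.

Let $P_F$ be the projection of $\cF\otimes\cE$ onto the polynomials with degrees in $F$, and put $P_s:=P_{\{s\}}$. Let $\cM$ be invariant, and let $\bT$ be the compression of ${\bf S}\otimes I$ to $\cM^\perp$. Since $T_\alpha^*=({\bf S}_\alpha^*\otimes I)|_{\cM^\perp}$, we have $\bT\in{\bf B_n}(\cM^\perp)$ and $D_F=P_{\cM^\perp}P_F|_{\cM^\perp}$. Hence
\begin{equation}\label{quot}
\curv(\cM^\perp)=\inf_s\frac{\tr[P_{\cM^\perp}P_s]}{\bn^s},\qquad
\rho(F)=\rank P_F-\dim(\cM\cap\ran P_F).
\end{equation}

\begin{example}\label{xy}
Let $k=2$ and $2\leq n_1\leq n_2$, and let $\cM\subset\cF$ be generated by $e_{(g_1,g_0)}+e_{(g_0,g_1)}$. Write each pair of words as $(\beta_1g_1^j,\beta_2g_1^l)$, where neither $\beta_i$ ends in $g_1$. The basis vectors with given $\beta_1$, $\beta_2$, and $j+l$ span a block of dimension $j+l+1$. The space $\cM^\perp$ is spanned by the alternating sums of the basis vectors in each block. With $a=1/n_1$ and $b=1/n_2$, this gives
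$$
\curv(\cM^\perp)=\sum_{j,l\geq0}\frac{(1-a)(1-b)a^jb^l}{j+l+1}.
$$
If $F=[q]$ or $F=F_\sigma$, the basis vectors of a block with degrees in $F$ are consecutive. So $\dim(\cM\cap\ran P_F)$ is the weight of $\{s\in\ZZ_+^2:s+(1,0),\,s+(0,1)\in F\}$. By Corollary \ref{simplex}, we get $\chi_*(\cM^\perp)=1-b$, while $\chi(\cM^\perp)=1-ab$. In particular,
$$
(\curv,\chi_*,\chi)=
\begin{cases}
(1/2,\ 1/2,\ 3/4)&\text{if }\bn=(2,2),\\
(2\log(4/3),\ 2/3,\ 5/6)&\text{if }\bn=(2,3).
\end{cases}
$$
\end{example}

\begin{example}
Let $k=1$ and $n\geq2$, and let $\cM\subset F^2(H_n)\otimes\CC^2$ be generated by $1\otimes f_1+e_{g_1}\otimes f_2$, where $f_1,f_2$ are orthonormal. The vectors $(e_\alpha\otimes f_1+e_{\alpha g_1}\otimes f_2)/\sqrt2$ form an orthonormal basis of $\cM$. Therefore
$$\curv(\cM^\perp)=2-\tfrac12(1+\tfrac1n)<2-\tfrac1n=\chi(\cM^\perp).$$
The compression to $\cM^\perp$ is pure, and it is graded if we give $f_1$ degree $1$ and $f_2$ degree $0$. So the passage to a subspace in \cite[Theorem 3.5]{P3} cannot be omitted.
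\end{example}

In the next two lemmas, $k=1$ and $n=n_1\geq2$. The first is a computation of the type made in \cite[Section 5]{Kr}.

\begin{lemma}\label{atomic}
Let $m\geq1$, $\theta:=n^{-m}$, and $0\leq\lambda<1$. If $\cM\subset F^2(H_n)$ is generated by $e_{g_1^m}-\lambda$, then
$$
\curv(\cM^\perp)=\frac{(1-\theta)(1-\lambda^2)}{1-\theta\lambda^2},\qquad\chi(\cM^\perp)=1-\theta .
$$
\end{lemma}

\begin{proof}
Each word can be written uniquely as $\beta g_1^{mj}$, where $\beta$ does not end in $g_1^m$. The vectors $\xi_\beta:=\sqrt{1-\lambda^2}\sum_{j\geq0}\lambda^je_{\beta g_1^{mj}}$ form an orthonormal basis of $\cM^\perp$, and $P_{\cM^\perp}e_{\beta g_1^{mj}}=\sqrt{1-\lambda^2}\,\lambda^j\xi_\beta$. Thus $\rho([q])$ is the number of such $\beta$ with $|\beta|\leq q$, which gives the value of $\chi$. Among the words of a large length, those with a given $j$ have proportion $(1-\theta)\theta^j$. So the curvature is $\sum_j(1-\theta)\theta^j(1-\lambda^2)\lambda^{2j}$.
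\end{proof}

\begin{lemma}\label{zero}
For each $\epsilon\in(0,1)$, there is an invariant subspace $\cM\subset F^2(H_n)$ generated by polynomials such that $\curv(\cM^\perp)=0$ and $\chi(\cM^\perp)\geq1-\epsilon$.
\end{lemma}

\begin{proof}
Choose positive integers $m_j$ with $m_{j+1}\geq2m_j$ and $\sum_jn^{-m_j}\leq\epsilon$. Choose numbers $\lambda_j\geq1$ with $\lambda_j\geq j\lambda_1\cdots\lambda_{j-1}$. We define recursively a word $z_j$ and a set $U_j$ of words, all of length $m_j$.

Call a word \emph{$j$-reduced} if it has no suffix $\omega z_i$ with $i\leq j$ and $\omega\in U_i$. Call it \emph{reduced} if it is $j$-reduced for all $j$. Among the words of any given length, the proportion that are not $j$-reduced is at most $\sum_{i\leq j}n^{-m_i}\leq\epsilon$. So we may choose a $(j-1)$-reduced word $z_j$ of length $m_j$. Let $U_j$ consist of all the other $(j-1)$-reduced words of that length. Note that a word of length at least $m_j$ is $(j-1)$-reduced if and only if its suffix of length $m_j$ is. Let $\cM$ be generated by the polynomials
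$$
e_{\omega z_j}-\lambda_je_\omega,\qquad j\geq1,\ \omega\in U_j .
$$

A word ending in $z_j$ is $(j-1)$-reduced. Hence a word that is not reduced has a suffix $\omega z_j$, $\omega\in U_j$, for exactly one $j$. Deleting the final $z_j$ leaves a word that ends in $\omega$ and is therefore $j$-reduced. Repeating this deletion, we write each word as
$$\alpha=\nu z_{j_l}\cdots z_{j_1},\qquad j_1<\cdots<j_l,$$
where $\nu=\nu(\alpha)$ is reduced, and $|\nu|\geq m_{j_l}$ if $l\geq1$. Put $\lambda(\alpha):=\lambda_{j_1}\cdots\lambda_{j_l}$.

For each reduced $\nu$, only finitely many $\alpha$ have $\nu(\alpha)=\nu$. The polynomial $\xi_\nu:=\sum_{\nu(\alpha)=\nu}\lambda(\alpha)e_\alpha$ is orthogonal to every $e_{\beta\omega z_j}-\lambda_je_{\beta\omega}$ with $\omega\in U_j$, and hence to $\cM$. Moreover, $\langle e_{\nu'},\xi_\nu\rangle=\delta_{\nu\nu'}$ for reduced $\nu'$. So the vectors $P_{\cM^\perp}e_\nu$, with $\nu$ reduced, are linearly independent. This gives $\chi(\cM^\perp)\geq1-\epsilon$.

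Now fix $j$, and let $\alpha$ have length $s:=m_1+\cdots+m_j$. Perform only the deletions of index less than $j$. This leaves a $(j-1)$-reduced prefix $\beta$ with $|\beta|\geq m_j$, and $e_\alpha-\mu e_\beta\in\cM$ for some $1\leq\mu\leq\lambda_1\cdots\lambda_{j-1}$. If $\beta$ does not end in $z_j$, then it ends in a word of $U_j$. In that case $e_\beta-\lambda_j^{-1}e_{\beta z_j}\in\cM$, so $\|P_{\cM^\perp}e_\alpha\|\leq1/j$.

There are at most $2^{j-1}$ possible values of $|\beta|$. So the words $\alpha$ for which $\beta$ does end in $z_j$ have proportion at most $2^{j-1}n^{-m_j}$. By \eqref{quot}, we obtain $\curv(\cM^\perp)\leq j^{-2}+2^{j-1}n^{-m_j}$, which tends to $0$.
\end{proof}

\begin{theorem}\label{range}
Assume that some $n_i\geq2$. As $\cM$ runs over the invariant subspaces of $\cF$ generated by polynomials, the pair $(\curv(\cM^\perp),\chi(\cM^\perp))$ takes exactly the values in
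$$\{(a,b):0\leq a\leq b<1\}\cup\{(1,1)\}.$$
\end{theorem}

\begin{proof}
The subspace $\{0\}$ gives $(1,1)$. If $\cM$ contains a nonzero polynomial, then $\rho([q])<w([q])$ for some $q$, and Theorem \ref{exist} gives $\chi(\cM^\perp)<1$. So no other values occur.

Tensoring $\cM$ with further full Fock spaces changes neither invariant. We may therefore assume that $k=1$ and $n\geq2$. We claim that if $\cM$ gives the pair $(a,b)$, then $(\tau a,\tau b)$ also occurs for every $\tau\in[0,1]$. As in the proof of \cite[Theorem 2.6]{P3}, we use an expansion $\tau=\sum_{m\geq1}c_mn^{-m}$ with $c_m\in\{0,\ldots,n-1\}$.

For $1\leq l<n$ and $m\geq1$, define $V_{l,m}e_\alpha:=e_{\alpha g_lg_n^{m-1}}$. These isometries commute with the left creation operators and have orthogonal ranges. The orthocomplement of their ranges is spanned by the vectors $e_{g_n^j}$, $j\geq0$. The invariant subspace
$$
\cM':=\bigoplus_{m\geq1}\Big(\bigoplus_{l\leq c_m}V_{l,m}\cM\ \oplus\bigoplus_{c_m<l<n}V_{l,m}F^2(H_n)\Big)
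$$
is generated by polynomials, and
\begin{align*}
\tr[P_{\cM'^\perp}P_q]&=1+\sum_{m\leq q}c_m\tr[P_{\cM^\perp}P_{q-m}],\\
\rank[P_{\cM'^\perp}P_{[q]}]&=q+1+\sum_{m\leq q}c_m\rank[P_{\cM^\perp}P_{[q-m]}].
\end{align*}
The claim follows by dominated convergence.

Lemma \ref{atomic} provides all the pairs $(a,1-n^{-m})$ with $0<a\leq1-n^{-m}$. Lemma \ref{zero} provides pairs $(0,b)$ with $b$ arbitrarily close to $1$. Their multiples by $\tau\in[0,1]$ cover the required set.
\end{proof}

\section{A Gauss-Bonnet-Chern formula and its converse}

In this section we prove the integral formulas, deduce the Gauss-Bonnet-Chern theorem on all polyballs, and determine the cases of equality. Again, fix $\bT\in{\bf W_n}(\cH)$.

Let $D_G^{-1}$ denote the inverse of $D_G$ on $M_G$, extended by zero on $M_G^\perp$. For $u\in G$, and for $C\subseteq\ZZ^k$ with $0\in C$, define
$$
\ell(u,G):=\frac{\tr[D_G^{-1}D_u]}{\bn^u},\qquad
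\kappa(C):=\inf\{\ell(u,G):\ u\in G\subseteq u+C\}.
$$
Here $G$ runs over the finite subsets of $\ZZ_+^k$. We call $\kappa(C)$ the \emph{truncated curvature} of $\bT$ with window $C$. It is obtained from the formula for the curvature by normalizing so that the operators $D_s$, $s\in G$, add up to a projection. Clearly, $\kappa(C)$ decreases as $C$ grows.

\begin{lemma}\label{lev}
The numbers $\ell(u,G)$ have the following properties:
\begin{enumerate}
\item[(i)] $\sum_{u\in G}\bn^u\ell(u,G)=\rho(G)$;
\item[(ii)] $\ell(u+v,G')\leq\ell(u,G)$ if $v\in\ZZ_+^k$ and $G+v\subseteq G'$;
\item[(iii)] $\curv(\bT)\leq\ell(u,G)\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the identity $\tr[D_G^{-1}D_G]=\rho(G)$. For $h\in M_G$, completing the square gives
$$
\langle D_G^{-1}h,h\rangle=\sup_{y\in\cH}\big(2\operatorname{Re}\langle h,y\rangle-\langle D_Gy,y\rangle\big).
$$
If $|\alpha|=v$, then $T_\alpha h\in M_{G'}$ and $D_{G'}\geq\Phi^v(D_G)\geq T_\alpha D_GT_\alpha^*$. Therefore
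$$
\langle D_{G'}^{-1}T_\alpha h,T_\alpha h\rangle
\leq\sup_y\big(2\operatorname{Re}\langle h,T_\alpha^*y\rangle-\langle D_GT_\alpha^*y,T_\alpha^*y\rangle\big)
\leq\langle D_G^{-1}h,h\rangle .
$$
Write $D_u=\sum_l\langle\,\cdot\,,h_l\rangle h_l$ with $h_l\in M_u$. Then $D_{u+v}=\sum_{l}\sum_{|\alpha|=v}\langle\,\cdot\,,T_\alpha h_l\rangle T_\alpha h_l$. Summing the last inequality over $l$ and $\alpha$ proves (ii).

By (ii), we have $\ell(u,G)\leq\ell(u,\{u\})=\bn^{-u}\rank D_u\leq r$. Since $D_G\leq I$, we have $D_G^{-1}\geq P_{M_G}$, and so $\ell(u,G)\geq\bn^{-u}\tr D_u\geq\curv(\bT)$.
\end{proof}

\begin{lemma}\label{avg}
Let $0\in C\subseteq\ZZ^k$. For all large $q$, let $L_q\subseteq[q]$ be nonempty. Suppose that, for all $v\in\ZZ_+^k$ and $d\in C$, the proportion of those $u\in L_q$ with $u\geq v$ and $u+d\in[q]$ tends to $1$. Then
$$
\lim_q\frac1{\#L_q}\sum_{u\in L_q}\ell\big(u,[q]\cap(u+C)\big)=\kappa(C).
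$$
\end{lemma}

\begin{proof}
Every term lies between $\kappa(C)$ and $r$. Given $\epsilon>0$, choose $u_0\in G_0\subseteq u_0+C$ with $\ell(u_0,G_0)<\kappa(C)+\epsilon$. All but a vanishing proportion of the points $u\in L_q$ satisfy $u\geq u_0$ and $G_0+u-u_0\subseteq[q]\cap(u+C)$. By Lemma \ref{lev}(ii), the corresponding terms are less than $\kappa(C)+\epsilon$.
\end{proof}

Let $\partial[q]:=[q]\cap(q+\Lambda)$ be the top layer of $[q]$. It is the single point $q$ if all $n_i\geq2$.

\begin{theorem}\label{integral}
For every $\bn\in\NN^k$ and every finite rank $\bT\in{\bf W_n}(\cH)$,
\begin{align}
\chi(\bT)&=\int_{(0,1)^k}\kappa\big(\{d:\ t_in_i^{d_i}\leq1\text{ for all }i\}\big)\,dt,\label{I1}\\
\chi_*(\bT)&=\int_0^1\kappa\big(\{d:\ t\,\bn^d\leq1\}\big)\,dt.\label{I2}
\end{align}
Moreover, the limit $\gamma(\bT):=\lim_q\rho(\partial[q])/w(\partial[q])$ exists and equals $\kappa(\Lambda)$.
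\end{theorem}

\begin{proof}
For $j\in\ZZ_+^{\cI}$, put
$$
C_j:=\{d:d_i\leq j_i\text{ for }i\in\cI\},\qquad\pi_j:=\prod_{i\in\cI}(1-n_i^{-1})n_i^{-j_i}.
$$
If $\cI$ is empty, there is one such $j$, with $C_j=\ZZ^k$ and $\pi_j=1$. The window in \eqref{I1} equals $C_j$ on a set of measure $\pi_j$. So \eqref{I1} says that
\begin{equation}\label{series}
\chi(\bT)=\sum_j\pi_j\,\kappa(C_j).
\end{equation}
Split $[q]$ into the layers $L_{q,j}:=\{u\in[q]:u_i=q_i-j_i\text{ for }i\in\cI\}$. The weight $\bn^u$ is constant on each layer, so Lemma \ref{lev}(i) gives
$$
\frac{\rho([q])}{w([q])}=\sum_{j}\frac{w(L_{q,j})}{w([q])}\cdot\frac1{\#L_{q,j}}\sum_{u\in L_{q,j}}\ell(u,[q]),
$$
where the sum is over the nonempty layers. The first factor is at most $\prod_{i\in\cI}n_i^{-j_i}$ and tends to $\pi_j$.

For $u\in L_{q,j}$, we have $[q]\subseteq u+C_j$. The hypothesis of Lemma \ref{avg} holds for $L_{q,j}$ and $C_j$. Indeed, the coordinates of $u$ in $\cI$ equal $q_i-j_i$, and the others are uniformly distributed on intervals whose lengths tend to infinity. So the second factor tends to $\kappa(C_j)$, and dominated convergence proves \eqref{series}.

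In the same way, Lemma \ref{avg} applied to $\partial[q]$ and $\Lambda$ gives $\gamma(\bT)=\kappa(\Lambda)$.

Finally, let $C_t^*:=\{d:t\,\bn^d\leq1\}$. By Lemma \ref{lev}(i) and the substitution $\sigma=\bn^u/t$,
$$
\int_1^\infty\rho(F_{q,\sigma})\frac{d\sigma}{\sigma^2}
=\sum_{u\in[q]}\bn^u\int_{\bn^u}^\infty\ell(u,F_{q,\sigma})\frac{d\sigma}{\sigma^2}
=\int_0^1\sum_{u\in[q]}\ell\big(u,[q]\cap(u+C^*_t)\big)\,dt .
$$
Divide by $\#[q]$, and apply Lemma \ref{avg} with $L_q=[q]$ for each $t$. Bounded convergence and \eqref{starint} give \eqref{I2}.
\end{proof}

\begin{corollary}\label{order}
We have
$$
\curv(\bT)\leq\kappa(\ZZ^k)\leq\chi_*(\bT)\leq\chi(\bT)\leq\kappa(\Lambda)=\gamma(\bT),
\qquad\chi_*(\bT)\leq\kappa(\Lambda_*).
$$
If at most one $n_i$ exceeds $1$, then $\chi_*(\bT)=\chi(\bT)$.
\end{corollary}

\begin{proof}
The windows in \eqref{I1} contain $\Lambda$, and those in \eqref{I2} contain $\Lambda_*$. The inequalities now follow from Lemma \ref{lev}(iii) and Theorem \ref{exist}. If $\cI$ has at most one element, the two integrals coincide.
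\end{proof}

To interpret these numbers, suppose that $\bT\in{\bf B_n}(\cH)$. A \emph{presentation} of $\bT$ is a contraction $X:\cF\otimes\cE\to\cH$ such that
$$
X({\bf S}_{i,a}\otimes I)=T_{i,a}X\qquad\text{and}\qquad XP_FX^*=D_F\ \text{ for all }F.
$$
One always exists. Take $\cE=\Delta\cH$ and $X(e_\alpha\otimes h):=T_\alpha\Delta^{1/2}h$, which is the adjoint of the Berezin kernel used in \cite{P3}; it is a contraction because $D_F\leq I$. When $\bT$ is the compression to $\cM^\perp$, we use the presentation $X=P_{\cM^\perp}$.

A \emph{relation} is a polynomial in $\ker X$. For a subgroup $\Gamma\subseteq\ZZ^k$, let $\cN_\Gamma$ be the closed span of the $\Gamma$-homogeneous relations. This is an invariant subspace of $\cF\otimes\cE$.

\begin{lemma}\label{model}
For every subgroup $\Gamma$ of $\ZZ^k$, we have $\kappa(\Gamma)=\curv(\cN_\Gamma^\perp)$.
\end{lemma}

\begin{proof}
Let $N_G:=\ker X\cap\ran P_G$. Since $D_G=(XP_G)(XP_G)^*$, the operator $P_GX^*D_G^{-1}XP_G$ is the projection onto $\ran P_G\ominus N_G$. Hence
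$$
\bn^u\ell(u,G)=\tr[P_u(I-P_{N_G})].
$$
As $G$ increases to $(u+\Gamma)\cap\ZZ_+^k$, the projections $P_{N_G}$ increase to the projection onto the closed span of the relations with degrees in $u+\Gamma$. This span is a summand of $\cN_\Gamma$, and the summands for the other cosets are orthogonal to it and to $\ran P_u$. So the infimum of $\bn^u\ell(u,G)$ over $u\in G\subseteq u+\Gamma$ is $\tr[P_uP_{\cN_\Gamma^\perp}]$. Now use \eqref{quot}.
\end{proof}

Here is the Gauss-Bonnet-Chern theorem for arbitrary polyballs.

\begin{theorem}\label{GBC}
Let $\bn\in\NN^k$, and let $\cM\subseteq\cF\otimes\cE$ be an invariant subspace generated by polynomials. Then $\kappa(\ZZ^k)=\curv(\cM^\perp)$, and therefore
$$
\chi(\cM^\perp)=\curv(\cM^\perp)+\sum_j\pi_j\big[\kappa(C_j)-\kappa(\ZZ^k)\big],
$$
where all the terms are nonnegative. Moreover:
\begin{enumerate}
\item[(i)] if the generators are $\Lambda$-homogeneous, then $\curv(\cM^\perp)=\chi(\cM^\perp)$;
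\item[(ii)] if the generators are $\Lambda_*$-homogeneous, then $\curv(\cM^\perp)=\chi_*(\cM^\perp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\cM$ is generated by $\Gamma$-homogeneous polynomials, then $\cN_\Gamma=\cM$. By Lemma \ref{model}, we get $\kappa(\Gamma)=\curv(\cM^\perp)$. Take $\Gamma=\ZZ^k$ and use \eqref{series} for the first assertion. Take $\Gamma=\Lambda$ or $\Gamma=\Lambda_*$ and use Corollary \ref{order} for the others.
\end{proof}

For the converse, we return to an arbitrary $\bT\in{\bf W_n}(\cH)$. Put $\Psi_i(Y):=n_i^{-1}\sum_aT_{i,a}^*YT_{i,a}$. These maps are the trace duals of the maps $n_i^{-1}\Phi_i$, so they commute. Also $\Psi_i(I)\leq I$. Hence the net $\Psi_1^{s_1}\circ\cdots\circ\Psi_k^{s_k}(I)$ decreases strongly to an operator $R$ with $0\leq R\leq I$ and $\Psi_i(R)=R$. By duality,
\begin{equation}\label{trR}
\tr[RD_s]=\bn^s\tr[R\Delta]=\bn^s\curv(\bT).
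\end{equation}

\begin{lemma}\label{rigid}
We have $\dim R^{1/2}M_F\geq\curv(\bT)\,w(F)$ for every $F$. Moreover, $R^{1/2}M_s\perp R^{1/2}M_{s'}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\curv(\bT)=\chi(\bT)$ and $s'-s\notin\Lambda$;
\item[(ii)] $\curv(\bT)=\chi_*(\bT)$ and $s'-s\notin\Lambda_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c:=\curv(\bT)$, $E_s:=R^{1/2}D_sR^{1/2}$, and $E_F:=\sum_{s\in F}E_s$. Then $0\leq E_F\leq I$ and $\ran E_F=R^{1/2}M_F$. By \eqref{trR}, we have $\tr E_F=c\,w(F)$. This proves the first assertion.

Let $b(s,s'):=\tr[E_sE_{s'}]=\|D_s^{1/2}RD_{s'}^{1/2}\|_2^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Let $\varepsilon_i$ be the $i$th unit vector of $\ZZ^k$. Dropping the off-diagonal terms and using the Cauchy-Schwarz inequality, we get
\begin{align*}
b(s+\varepsilon_i,s'+\varepsilon_i)&=\sum_{a,a'}\|D_s^{1/2}T_{i,a}^*RT_{i,a'}D_{s'}^{1/2}\|_2^2\\
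&\geq\frac1{n_i}\Big\|\sum_aD_s^{1/2}T_{i,a}^*RT_{i,a}D_{s'}^{1/2}\Big\|_2^2=n_i\,b(s,s').
\end{align*}
Fix $s,s'$ and put $d:=s'-s$. It follows that $b(v,v+d)\geq\bn^{v-s}b(s,s')$ for all $v\geq s$.

Since $0\leq E_F\leq I$, we have $\rank E_F-\tr E_F\geq\tr[E_F(I-E_F)]$. Also $I-E_F\geq E_G$ whenever $G$ is disjoint from $F$. Consequently,
\begin{equation}\label{gap}
\rho(F)-c\,w(F)\geq\sum_{v\in F}\sum_{v'\notin F}b(v,v')
\geq\frac{b(s,s')}{\bn^s}\,w\big(\{v\in F:v\geq s,\ v+d\notin F\}\big).
\end{equation}

In case (i), we may assume by symmetry that $d_i>0$ for some $i\in\cI$. Take $F=[q]$. The set in \eqref{gap} contains $\{v\in[q]:v\geq s,\ v_i=q_i\}$, whose weight divided by $w([q])$ tends to $1-n_i^{-1}$. Therefore
$$0=\chi(\bT)-c\geq(1-n_i^{-1})\,\bn^{-s}\,b(s,s').$$

In case (ii), we may assume that $\bn^d>1$. By \eqref{sub}, replacing $F$ by $F+s$ does not increase $\rho(F)/w(F)$. So in the definition of $\chi_*$ we may restrict to sets all of whose points satisfy $v\geq s$. For any $F$, we have $w(\{v\in F:v+d\in F\})\leq\bn^{-d}w(F)$. Thus \eqref{gap} gives
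$$0=\chi_*(\bT)-c\geq(1-\bn^{-d})\,\bn^{-s}\,b(s,s').$$

In both cases $\tr[E_sE_{s'}]=0$, so these two positive operators have orthogonal ranges.
\end{proof}

\begin{theorem}\label{conv}
Let $\bn\in\NN^k$, and let $\bT\in{\bf W_n}(\cH)$ have finite rank. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\curv(\bT)=\chi(\bT)$;
\item[(ii)] $\curv(\bT)=\gamma(\bT)$.
\end{enumerate}
If $\bT\in{\bf B_n}(\cH)$, they are also equivalent to
\begin{enumerate}
\item[(iii)] $\curv(\bT)=\curv(\cN_\Lambda^\perp)$, where $\cN_\Lambda$ is the closed span of the $\Lambda$-homogeneous relations.
\end{enumerate}
If $\bT$ is the compression to $\cM^\perp$ and $\cM$ is generated by polynomials, they are also equivalent to the algebraic condition
\begin{enumerate}
\item[(iv)] $\displaystyle\lim_q\frac{\dim(\cM\cap\ran P_{\partial[q]})}{w(\partial[q])}=\lim_q\frac{\dim(\cM\cap\ran P_{[q]})}{w([q])}$.
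\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{order} shows that (ii) implies (i). Lemma \ref{model} shows that (ii) and (iii) are equivalent.

Assume (i), and put $c:=\curv(\bT)$, $F:=[q]$, $L:=\partial[q]$, and $F':=F\setminus L$. By Lemma \ref{rigid}, the space $R^{1/2}M_F$ is the orthogonal sum of $R^{1/2}M_L$ and $R^{1/2}M_{F'}$. Hence
\begin{align*}
\rho(F)&=\dim(M_F\cap\ker R)+\dim R^{1/2}M_L+\dim R^{1/2}M_{F'}\\
&\geq\dim(M_L\cap\ker R)+\dim R^{1/2}M_L+c\,w(F')=\rho(L)+c\,w(F').
\end{align*}
Therefore $0\leq\rho(L)-c\,w(L)\leq\rho(F)-c\,w(F)=o(w(F))$. Since $w(L)/w(F)\to\pi_0>0$, we obtain (ii).

By \eqref{quot}, condition (iv) says that $\gamma(\bT)=\chi(\bT)$. So it follows from (i) and (ii). Conversely, assume (iv). In \eqref{series}, the weights $\pi_j$ are positive with sum $1$, and $\kappa(C_j)\leq\kappa(\Lambda)=\chi(\bT)$. Thus $\kappa(C_j)=\chi(\bT)$ for every $j$. Each finite subset of $\ZZ^k$ lies in some $C_j$, so $\kappa(\ZZ^k)=\inf_j\kappa(C_j)=\chi(\bT)$. By Theorem \ref{GBC}, this is (i).
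\end{proof}

Equality does not force $\cM$ itself to be generated by $\Lambda$-homogeneous polynomials, since both invariants vanish whenever $\cM$ has finite codimension. It does force such polynomials to be present.

\begin{corollary}
If an invariant subspace $\cM\neq\{0\}$ contains no nonzero $\Lambda$-homogeneous polynomial, then $\curv(\cM^\perp)<\chi(\cM^\perp)$.
\end{corollary}

\begin{proof}
Here $\cN_\Lambda=\{0\}$, so $\curv(\cN_\Lambda^\perp)=\dim\cE$. On the other hand, $P_\cM P_s\neq0$ for some $s$, so \eqref{quot} gives $\curv(\cM^\perp)<\dim\cE$. Apply Theorem \ref{conv}.
\end{proof}

\begin{corollary}
The equality $\curv(\cM^\perp)=\chi(\cM^\perp)$ holds for every invariant subspace $\cM\subseteq\cF$ generated by polynomials if and only if $n_1=\cdots=n_k=1$.
\end{corollary}

\begin{proof}
If all $n_i=1$, then $\Lambda=\ZZ^k$ and Theorem \ref{GBC} applies. Otherwise, use Theorem \ref{range}.
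\end{proof}

We conclude with the corresponding criterion for $\chi_*$. Since $\chi_*$ is the infimum over all finite sets of degrees, this criterion describes every case in which some sequence of such truncations computes the curvature. Let $\cN:=\cN_{\ZZ^k}$ be the closed span of all the relations. Let $\widehat\cN\supseteq\cN$ be the closed span of their $\Lambda_*$-homogeneous components, which is again an invariant subspace.

\begin{theorem}\label{conv*}
Let $\bT\in{\bf B_n}(\cH)$ have finite rank. Then $\curv(\bT)=\chi_*(\bT)$ if and only if
$$
\curv(\cN^\perp)=\curv(\bT)\qquad\text{and}\qquad\chi_*(\widehat\cN^\perp)=\chi_*(\bT).
$$
The first condition is automatic if $\bT$ is the compression to $\cM^\perp$ and $\cM$ is generated by polynomials.
\end{theorem}

\begin{proof}
Assume the two conditions. By \eqref{quot} and Theorem \ref{GBC}(ii),
$$
\curv(\bT)=\curv(\cN^\perp)\geq\curv(\widehat\cN^\perp)=\chi_*(\widehat\cN^\perp)=\chi_*(\bT).
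$$
The reverse inequality always holds.

Conversely, assume that $\curv(\bT)=\chi_*(\bT)=:c$. Corollary \ref{order} and Lemma \ref{model} give $\curv(\cN^\perp)=\kappa(\ZZ^k)=c$. Let $f$ be a relation with $\Lambda_*$-homogeneous components $f_l$. Since $\ran XP_s=M_s$, Lemma \ref{rigid} shows that the vectors $R^{1/2}Xf_l$ are mutually orthogonal. Their sum is zero, so each of them is zero. Hence $\widehat\cN\subseteq\ker R^{1/2}X$. As $\widehat\cN$ contains all the relations, we obtain
$$
c\,w(F)\leq\dim R^{1/2}M_F=\rank[R^{1/2}XP_F]\leq\rank[P_{\widehat\cN^\perp}P_F]\leq\rho(F)
$$
for every $F$. Dividing by $w(F)$ and taking the infimum gives $\chi_*(\widehat\cN^\perp)=c$.

The last assertion holds because $\cN=\cM$ in that case.
\end{proof}

\end{document}
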